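# Exact and optimal robust tests for the dimensionality of a data matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and He [*Ann. Statist.* **42** (2014) 190–210] asked how to test the adequacy of a low-rank model for a data matrix that contains outliers. We construct a test of the hypothesis that an $n\times m$ signal matrix has rank at most $r$. Its level holds in finite samples, for every null signal and all independent symmetric errors, with a prescribed number of rows and columns corrupted arbitrarily. Suppose that $n$ and $m$ grow proportionally, that the signal has bounded rank, and that the errors share an unknown distribution with Fisher information $\mathcal I$. The test is then consistent once a trimmed $(r+1)$th singular value of the signal exceeds $(nm)^{1/4}\mathcal I^{-1/2}$ by a fixed factor. No moments are assumed, and the leading components may be arbitrarily large. No distribution-free test does better, even if those components are known. A polynomial-time version remains valid over the whole null and attains the same boundary against incoherent alternatives.

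## 1. Introduction

A robust test should keep its level when the error distribution is unknown, and it should lose little power for doing so. In location problems both goals can be met. Sign and permutation tests are exact, and suitable scores recover or exceed the efficiency of least squares [Chernoff and Savage (1958), Stone (1975)].

We seek the same two properties for the number of components in a data matrix. Consider the model and hypothesis
$$
Y=M+E,\qquad H_0:\operatorname{rank}(M)\le r, \tag{1.1}
$$
where $Y$ has $n$ rows and $m$ columns and $E=(\varepsilon_{ij})$ contains the errors. The null has about $r(n+m)$ nuisance parameters, and they may be far larger than the component to be detected.

Feng and He (2009, 2014) developed least squares and robust tests of unidimensionality. The robust test is asymptotic, with $m$ fixed. It assumes random row effects and symmetric errors with four moments, and it requires a target direction from the user. Their hypothesis concerns the mean over the random effects, whereas $M$ in (1.1) is the realized signal.

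For normal errors, tests of rank can be based on the singular values of $Y$ [Kritchman and Nadler (2009), Choi, Taylor and Tibshirani (2017)]. With error variance $\sigma^2$, a component separates from the noise when its singular value exceeds $\sigma(nm)^{1/4}$ [Baik, Ben Arous and Péché (2005), Benaych-Georges and Nadakuditi (2012)]. For other errors, applying the score function to each entry replaces $\sigma$ by $\mathcal I^{-1/2}$ [Lesieur, Krzakala and Zdeborová (2015), Perry et al. (2018), Jung, Chung and Lee (2021)]. The score can also be estimated [Montanari, Ruan and Yan (2018)]. These analyses require the entire signal to be small entrywise. A nonlinear transformation of the data does not preserve the rank of a large null signal.

Randomization and rank statistics have been used to detect the presence of a signal [Dobriban (2022), Liao and Cape (2025)] and to select components [Hong, Sheng and Dobriban (2020)]. The number of strong factors can be estimated without moment conditions [Chen, Dolado and Gonzalo (2021), He et al. (2022)]. To our knowledge, no earlier test is both distribution-free over the composite null in (1.1) and consistent down to the sharp boundary.

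We show that one test has both properties. Thus an unknown error distribution, an arbitrary rank-$r$ nuisance signal and a limited number of outlying rows and columns do not move the detection boundary. We obtain the level by maximizing a randomization $p$-value over the nuisance parameters, as in Berger and Boos (1994) and Coudin and Dufour (2009). The difficulty is to show that this maximization preserves power. Our main tool is a deterministic result, Lemma B.3. If a residual matrix looks like noise, and a low-rank change of it also looks like noise, then the change is uniformly small outside a few rows and columns. The same lemma yields the polynomial-time test.

Section 2 describes the test, and Section 3 gives its level, its power and a matching lower bound. Section 4 treats computation and estimation of the rank. The assumptions are collected in Appendix A and the proofs in Appendix B.

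## 2. Testing procedure

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_\infty$ for the spectral, Frobenius and maximum-entry norms, and $\sigma_j(\cdot)$ for the $j$th largest singular value. Functions act on matrices entrywise, $\circ$ is the entrywise product, and $\mathbf 1$ is the matrix of ones. The submatrix of $R$ with rows $I$ and columns $J$ is $R_{IJ}$. We say that $(I,J)$ *omits at most* $k$ if it leaves out at most $k$ rows and at most $k$ columns. Put
$$
N=n+m,\quad \ell=\log N,\quad g=\lfloor N/\ell^4\rfloor,\quad t_N=\sqrt{N/\ell},\quad \alpha_N=\exp(-N/\ell^3).
$$
These quantities keep their values when we pass to submatrices.

**Step 0.** Choose the number $h\ge0$ of outlying rows, and of outlying columns, to be tolerated. Fix odd scores $\psi_0=\tanh,\psi_1,\psi_2,\ldots$ as in Appendix A.2. Let $\Psi$ consist of $\tanh$ and those $\psi_l$, $l\le\ell$, whose first two derivatives are bounded by $\ell$.

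**Step 1.** Measure the structure left in a residual matrix $R$.

(1a) For a matrix $B$, let $w(B)$ be its largest Euclidean row norm plus its largest Euclidean column norm.

(1b) Define
$$
T(R)=\max_{\psi\in\Psi}\ \max_{I,J}\ \bigl\{\|\psi(R_{IJ})\|-w(\psi(R_{IJ}))\bigr\},
$$
where $(I,J)$ ranges over the nonempty submatrices of $R$ that omit at most $g$.

(1c) With $\xi$ a matrix of independent random signs, let $p(R)=P_\xi\{T(\xi\circ R)\ge T(R)\}$.

**Step 2.** Reject $H_0$ at level $\alpha$ if $p_r\le\alpha$, where
$$
p_r=\sup\bigl\{p\bigl((Y-L)_{AB}\bigr):\ \operatorname{rank}(L)\le r,\ (A,B)\text{ omits at most }h\bigr\}.
$$

The test rejects only if no rank-$r$ fit leaves residuals that resemble noise. The quantity $w(B)$ is essentially an upper bound for the norm of $B$ after random sign changes. The maximum over submatrices prevents a candidate $L$ from inflating this bound by fitting a few rows badly. The score $\tanh$, which is the derivative of the logistic loss used by Feng and He (2014), excludes distant candidates. The other scores provide efficiency.

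## 3. Level and power

### 3.1. Finite-sample level

**Theorem 3.1.** *Assume (M1) and (M2) in Appendix A. If $\operatorname{rank}(M)\le r$, then $P(p_r\le\alpha)\le\alpha$ for all $n$, $m$ and $\alpha\in(0,1)$.*

Every cell may have its own error distribution, and the magnitudes of the errors may be dependent. A random signal independent of $E$ is covered by conditioning.

### 3.2. Power

Following Huber (1981, Section 4.4), define
$$
\mathcal I(F)=\sup_\psi\frac{(\int\psi'\,dF)^2}{\int\psi^2\,dF}, \tag{3.1}
$$
where $\psi$ is continuously differentiable with compact support and the denominator is positive. This is finite exactly when $F$ has an absolutely continuous density $f$ with $\int f'^2/f<\infty$, and it then equals that integral.

A signal confined to one cell cannot be distinguished from an outlier. We therefore measure the departure from $H_0$ by the trimmed singular value
$$
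\sigma^*_{r+1}(M)=\min\{\sigma_{r+1}(M_{IJ}):(I,J)\text{ omits at most }2g\}.
$$
Under the incoherence condition (M5), it equals $\{1-o(1)\}\sigma_{r+1}(M)$; see the start of Appendix B.

**Theorem 3.2.** *Assume (M1), (M3) and (M4). Let $\theta>0$ be a constant with $\theta^2\mathcal I(F)>1$. If*
$$
\sigma^*_{r+1}(M)\ge\theta(nm)^{1/4},
$$
*then $P(p_r\le\alpha_N)\to1$.*

The theorem places no upper bound on the singular values of $M$ and no further condition on its singular vectors. If $\mathcal I(F)=\infty$, every $\theta>0$ is allowed.

**Remark 3.1.** If $F$ has variance $\sigma^2$, then $\mathcal I(F)^{-1/2}\le\sigma$, with equality only at the normal distribution. The boundary thus matches that of the ordinary singular value decomposition (SVD) for normal errors and is strictly lower otherwise. For standard Cauchy errors it is $\sqrt2(nm)^{1/4}$.

### 3.3. Optimality

**Theorem 3.3.** *Let $F$ be symmetric, let $\theta>0$ satisfy $\theta^2\mathcal I(F)<1$, and let $\operatorname{rank}(M_0)\le r$. Put*
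$$
M=M_0+\theta(nm)^{-1/4}uv^T,
$$
*where $u$ and $v$ are vectors of independent random signs. Suppose that a test has level $\alpha$ at $M_0$ for all independent and identically distributed symmetric errors. Then, for all $n$ and $m$, its power at $M$ under $F$, averaged over $u$ and $v$, is at most*
$$
\alpha^{1/2}\{1-\theta^4\mathcal I(F)^2\}^{-1/4}.
$$

Suppose that $M_0$ has rank $r$, satisfies (M5) with constant $\mu$, and has all nonzero singular values at least $\theta(nm)^{1/4}$. The normalized $u$ and $v$ are asymptotically orthogonal to its singular vectors. With probability tending to one, $M$ therefore satisfies (M5) with constant $\mu+2$, and $\sigma^*_{r+1}(M)\ge\{\theta-o(1)\}(nm)^{1/4}$. Hence $\theta=\mathcal I(F)^{-1/2}$ is the exact boundary at which both error probabilities can tend to zero.

**Remark 3.2.** The proof uses the level only at the error density $f_\delta=\{f(\cdot-\delta)+f(\cdot+\delta)\}/2$, where $\delta=\theta(nm)^{-1/4}$. Suppose that $\int(f_\delta-f)^2/f=O(\delta^4)$, as holds for the normal, logistic and $t$ densities. The likelihood ratio of $f_\delta^{\otimes nm}$ to $f^{\otimes nm}$ then has a bounded second moment. For such errors, the boundary is unchanged even if both $F$ and $M_0$ are known.

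## 4. Application

### 4.1. Hypothesis testing in polynomial time

We do not know how to compute $p_r$ efficiently. We can, however, certify efficiently that it is small.

Fix an integer $\mu\ge1$. For a matrix $X$, rows $S$, columns $S'$ and a threshold $\tau$, define the *skeleton*
$$
X_{\cdot S'}\,(X_{SS'})_\tau^+\,X_{S\cdot},
$$
as in Goreinov, Tyrtyshnikov and Zamarashkin (1997). Here $(\cdot)_\tau^+$ is the pseudoinverse of the truncated SVD that keeps those of the $\mu$ largest singular values that exceed $\tau$. For each choice of $h$ rows and $h$ columns to set aside, carry out the following steps on the remaining data.

(F1) Draw $\lceil\ell^2\rceil$ pairs $(S,S')$, each consisting of $q=1000\mu^2$ rows and $q$ columns, with all indices independent and uniform. Let $M^0$ be the entrywise median of the corresponding skeletons of $Y$ with $\tau=\ell$. Remove the sampled rows and columns.

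(F2) Draw $k=\lfloor N^{0.9}\rfloor$ further rows $S$ and $k$ further columns $S'$ without replacement. Put $b=N^{0.15}$, let $\tilde\gamma$ be the average of $\operatorname{sech}^2\{(Y-M^0)/b\}$ over $S\times S'$, and set
$$
X=M^0+(b/\tilde\gamma)\tanh\{(Y-M^0)/b\}.
$$
Let $L_0$ be the skeleton of $X$ with $\tau=kN^{-0.295}$, restricted to the unused rows $A_0$ and unused columns $B_0$.

(F3) Put $R=Y_{A_0B_0}-L_0$. For each $\psi\in\Psi$, let $\gamma_0$ and $\gamma$ be the average entries of $\operatorname{sech}^2(R)$ and $\psi'(R)$, and put
$$
Z=\psi(R)+\gamma L_0.
$$
Form the matrices of the first $r+1$ left and right singular vectors of $Z$. For each of them add the $g$ largest squared row norms, and let $\eta$ be the larger sum.

The *fast test* rejects if, for some choice above, both
$$
\gamma_0\ge1/\ell,\qquad \max\bigl\{\|\tanh(R)\|,\ \|\operatorname{sech}^2(R)-\gamma_0\mathbf 1\|,\ \|\psi'(R)-\gamma\mathbf 1\|\bigr\}\le N^{0.72} \tag{4.1}
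$$
and
$$
(1-3\eta)\,\sigma_{r+1}(Z)>w(\psi(R))+2t_N. \tag{4.2}
$$
It does not reject if the matrix is too small for these steps. For fixed $h$ and $\mu$, it uses polynomially many arithmetic operations, function evaluations and SVDs.

**Theorem 4.1.** *Fix $r$, $h$ and $\mu$.*

(i) *There is an $N_0$ such that, for $N\ge N_0$ and every $Y$, rejection by the fast test implies $p_r\le\alpha_N$. Its size under (M1) and (M2) is therefore at most $\alpha_N$, over all $M$ of rank at most $r$.*

(ii) *Assume (M1) and (M3)–(M5). If $\sigma_{r+1}(M)\ge\theta(nm)^{1/4}$ for a constant $\theta>0$ with $\theta^2\mathcal I(F)>1$, then the fast test rejects with probability tending to one.*

Incoherence is needed only for power. The level does not depend on the accuracy of $L_0$.

### 4.2. Estimating the dimensionality

Let $\hat r=\min\{r:p_r>\alpha\}$. Because $p_r$ is nondecreasing in $r$, Theorem 3.1 shows that $\hat r$ is a lower confidence bound for $\operatorname{rank}(M)$, with coverage at least $1-\alpha$ in every sample size. Now take $\alpha=\alpha_N$. If Theorem 3.2 applies with $r=\operatorname{rank}(M)-1$, then $P\{\hat r=\operatorname{rank}(M)\}\to1$. The rank is thus estimated consistently down to the boundary, however unequal its components are.

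The power results are asymptotic, and they do not cover fixed $m$ or asymmetric errors. The tuning sequences in Section 4.1 are chosen to simplify the proofs, and we make no claim about their performance at moderate sample sizes.

## Appendix A: Assumptions

### A.1. Model assumptions

(M1) The matrix $M$ is nonrandom. There is a nonrandom pair $(A^*,B^*)$, omitting at most $h$, such that $Y_{A^*B^*}=(M+E)_{A^*B^*}$. The other entries of $Y$ are arbitrary and may depend on $E$.

(M2) The distribution of $E$ is unchanged when the signs of any fixed set of entries are reversed.

(M3) The errors are independent, with a common symmetric nondegenerate distribution $F$ that does not depend on $n$ or $m$.

(M4) As $N\to\infty$, the ratio $n/m$ has a positive finite limit, $r$ is fixed, $\operatorname{rank}(M)$ is bounded, and $h\le g/2$.

(M5) In the compact SVD $M=U\Sigma V^T$, the squared row norms of $U$ are at most $\mu/n$, and those of $V$ are at most $\mu/m$. This implies $\operatorname{rank}(M)\le\mu$.

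### A.2. Assumptions on the scores

The following conditions are in force throughout.

(S1) We have $\psi_0=\tanh$. Each $\psi_l$ is odd, is bounded by one, and has two bounded continuous derivatives.

(S2) Every odd, compactly supported $C^1$ function is a limit of scalar multiples of the $\psi_l$, uniformly together with its derivative.

For example, one may enumerate the functions $P(x)e^{-x^2}$ that are bounded by one, where $P$ is an odd polynomial with rational coefficients.

## Appendix B: Proofs

Constants $C$ may change from line to line, and $N$ is taken sufficiently large except in the proofs of Theorems 3.1 and 3.3. We use the standard fact that a matrix with at most $N$ rows and columns and independent, centered, uniformly bounded entries has norm $O_p(\sqrt N)$.

Under (M5), if $(I,J)$ omits $O(g)$, then $U_I^TU_I$ and $V_J^TV_J$ equal the identity up to $o(1)$. Passing to $M_{IJ}=U_I\Sigma V_J^T$ therefore multiplies each singular value by $1+o(1)$ and preserves (M5) with constant $2\mu$.

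**Lemma B.1.** *Uniformly in $R$, if $T(R)>t_N$, then $p(R)\le\alpha_N$.*

*Proof.* Let $\|B\|_\infty\le1$, and let $G$ have independent standard normal entries. Theorem 3.1 of Bandeira and van Handel (2016) gives, for $0<\epsilon\le1/2$,
$$
\mathrm E\|G\circ B\|\le(1+\epsilon)\Bigl\{w(B)+5\sqrt{\ell/\log(1+\epsilon)}\Bigr\}.
$$
Take $\epsilon=1/\ell$ and $k=\lceil N/\ell^2\rceil$. By Gaussian concentration and $w(B)\le2\sqrt N$,
$$
(\mathrm E\|G\circ B\|^{2k})^{1/2k}\le w(B)+C\sqrt N/\ell.
$$
In the expansion of $\mathrm E\operatorname{tr}\{(\xi\circ B)(\xi\circ B)^T\}^k$, every nonzero term is nonnegative and is bounded by its Gaussian counterpart. Hence $\mathrm E\|\xi\circ B\|^{2k}\le N\,\mathrm E\|G\circ B\|^{2k}$. Markov's inequality yields
$$
P\{\|\xi\circ B\|>w(B)+C\sqrt N/\ell\}\le\exp(-4N/\ell^3).
$$
The definition of $T$ involves at most $(\ell+1)(N+1)^{2g}\le\exp(3N/\ell^3)$ triples $(\psi,I,J)$. The scores are odd, and $w$ is unaffected by signs. A union bound gives $P_\xi\{T(\xi\circ R)>t_N\}\le\alpha_N$. ∎

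Part (ii) of the next lemma is a variant of a localization lemma of Kelner et al. (2023).

**Lemma B.2.** *Let $\operatorname{rank}(\Delta)\le K$, and let $s$ be a positive integer.*

(i) *For every $B$, we have $\|B\circ\Delta\|\le K\|B\|\,\|\Delta\|_\infty$.*

(ii) *If fewer than $s^2$ entries of $\Delta$ exceed $\tau$ in absolute value, then $\|\Delta_{IJ}\|_\infty\le K^2\tau$ for some $(I,J)$ omitting at most $Ks$.*

*Proof.* Choose from the rows a basis of maximal volume. By Cramer's rule, every row is a combination of these at most $K$ rows with coefficients in $[-1,1]$. Thus $\Delta$ is a sum of at most $K$ matrices $xy^T$ with $\|x\|_\infty\le1$ and $\|y\|_\infty\le\|\Delta\|_\infty$. Since $B\circ xy^T=\operatorname{diag}(x)B\operatorname{diag}(y)$, part (i) follows.

For (ii), remove such a basis from the remaining rows $s$ times in succession. Do the same for the columns of the original matrix. If the rows or columns are exhausted, there is nothing to prove. Otherwise, the removed bases define $s^2$ disjoint blocks, and one of them has no entry exceeding $\tau$ in absolute value. Every surviving entry is a combination of the at most $K^2$ entries of that block, with coefficients in $[-1,1]$. ∎

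The next lemma reduces the supremum over all rank-$r$ matrices to a condition at a single matrix $L_0$. The packing argument in its proof is borrowed from regularity lemmas for bounded VC dimension [Lovász and Szegedy (2010)].

**Lemma B.3.** *Fix $K\ge1$, let $N\ge N_0(K)$, and let $h\le g/2$. Suppose that $(A_0,B_0)$ omits at most $g/2$ and that $L_0$ is a matrix on $A_0\times B_0$ with $\operatorname{rank}(L_0)+r\le K$. Put $R=Y_{A_0B_0}-L_0$. Suppose that (4.1) holds for some $\psi\in\Psi$ and some numbers $\gamma_0,\gamma$. Suppose also that $Z=\psi(R)+\gamma L_0$ satisfies*
$$
\sigma_{r+1}(Z_{IJ})>w(\psi(R))+2t_N \tag{B.1}
$$
*whenever $(I,J)$ omits at most $g$ from $(A_0,B_0)$. Then $p_r\le\alpha_N$.*

*Proof.* By Lemma B.1, it suffices to derive a contradiction from $T((Y-L)_{AB})\le t_N$, where $\operatorname{rank}(L)\le r$ and $(A,B)$ omits at most $h$.

Restrict all matrices to $(A\cap A_0)\times(B\cap B_0)$. Put $\Delta=L_0-L$ and $a=N^{0.72}$. Then $\operatorname{rank}(\Delta)\le K$ and $Y-L=R+\Delta$. The norm bounds in (4.1) pass to submatrices. Moreover,
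$$
\|\tanh(R+\Delta)\|\le t_N+2\sqrt N\le a.
$$
Hence $D=\tanh(R+\Delta)-\tanh(R)$ satisfies $\|D\|\le2a$.

*(i) Few entries of $\Delta$ are large.* Let $s=\lfloor g/(8K)\rfloor$ and $\tau=\ell^{-3}$. We claim that fewer than $s^2$ entries satisfy $|\Delta_{ij}|>\tau$. If not, then after changing the signs of $R$ and $\Delta$ if necessary, at least $s^2/2$ entries satisfy $\Delta_{ij}>\tau$.

Put $S_i=\{j:\Delta_{ij}>\tau\}$ and $d=s^2/(4N)$, so that $d\ge N/(C\ell^8)$. Call row $i$ heavy if $|S_i|\ge d$. The other rows contain at most $s^2/4$ of these entries, so there are at least $d$ heavy rows.

The sets $S_i$ are traces of half-spaces in $\mathbb R^K$ and have VC dimension at most $K+1$. By Haussler (1995), a family of VC dimension at most $\kappa$, whose members pairwise differ on at least a fraction $\epsilon$ of the ground set, has at most $e(\kappa+1)(2e/\epsilon)^\kappa$ members. A maximal $d\ell^{-5}$-separated family of heavy sets therefore has at most $\ell^C$ members. Consequently, there are a heavy set $J=S_{i_0}$ and a set $I$ of at least $d\ell^{-C}$ rows with $|J\setminus S_i|\le\ell^{-5}|J|$ for all $i\in I$. In particular, $\sqrt{|I||J|}\ge N\ell^{-C}$.

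Since $\cosh(x+t)\le e^{|t|}\cosh x$, we have $D_{ij}\ge(\tau/2)\operatorname{sech}^2(R_{ij})$ whenever $\Delta_{ij}>\tau$. At any other cell, this inequality fails by at most 3. Summing over $I\times J$ and using (4.1), we obtain
$$
2a\sqrt{|I||J|}\ \ge\ \sum_{I\times J}D_{ij}\ \ge\ \frac\tau2\Bigl(\frac{|I||J|}{\ell}-a\sqrt{|I||J|}\Bigr)-\frac{3|I||J|}{\ell^5}.
$$
This gives $\sqrt{|I||J|}\le C\ell^4a$, a contradiction. The claim follows. By Lemma B.2(ii), after deleting at most $g/8$ rows and $g/8$ columns, we have $\|\Delta\|_\infty\le K^2\ell^{-3}$.

*(ii) The remaining entries are polynomially small.* For $(\varphi,\gamma_\varphi)$ equal to $(\tanh,\gamma_0)$ or $(\psi,\gamma)$, Taylor's formula and Lemma B.2(i) give, on any submatrix,
$$
\|\varphi(R+\Delta)-\varphi(R)-\gamma_\varphi\Delta\|\le Ka\|\Delta\|_\infty+\ell\|\Delta\|_\infty\|\Delta\|_F. \tag{B.2}
$$
Take $\varphi=\tanh$ and use $\|\Delta\|_F\le\sqrt K\|\Delta\|$. Then
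$$
\ell^{-1}\|\Delta\|\le3a+K^{5/2}\ell^{-2}\|\Delta\|,
$$
so $\|\Delta\|_F\le C\ell a$. Fewer than $s^2$ entries exceed $\|\Delta\|_F/s$ in absolute value. A second application of Lemma B.2(ii) deletes at most $g/8$ more rows and columns. It leaves a pair $(I,J)$ with
$$
\|\Delta_{IJ}\|_\infty\le C\ell^5a/N.
$$

*(iii) Linearization.* On $I\times J$, the right side of (B.2) is at most $C\ell^7a^2/N\le N^{0.45}$. Since $\psi(R)+\gamma\Delta=Z-\gamma L$ and $\operatorname{rank}(L)\le r$,
$$
\|\psi((Y-L)_{IJ})\|\ge\|(Z-\gamma L)_{IJ}\|-N^{0.45}\ge\sigma_{r+1}(Z_{IJ})-N^{0.45}.
$$
Also,
$$
w(\psi((Y-L)_{IJ}))\le w(\psi(R))+2\ell\sqrt N\|\Delta_{IJ}\|_\infty\le w(\psi(R))+N^{0.45}.
$$
The pair $(I,J)$ omits at most $g$ from each of $(A,B)$ and $(A_0,B_0)$. Thus (B.1) gives $T((Y-L)_{AB})\ge2t_N-2N^{0.45}>t_N$, which is the required contradiction. ∎

The following form of the outlier theorem of Benaych-Georges and Nadakuditi (2012) allows unbounded singular values. We include a proof because we need this uniformity.

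**Lemma B.4.** *Let $W$ be $n\times m$, with independent entries from a fixed bounded symmetric distribution of variance one, and let $n/m$ have a positive finite limit. Let $U$ and $V$ be nonrandom, each with the same bounded number of orthonormal columns.*

(i) *For each $\vartheta>1$ there is a $c>0$, not depending on $U$ or $V$, with the following property. With probability tending to one,*
$$
\sigma_{r+1}(W+U\Sigma V^T)>(1+c)(\sqrt n+\sqrt m)
$$
*simultaneously for all diagonal $\Sigma$ with $\sigma_{r+1}(\Sigma)\ge\vartheta(nm)^{1/4}$.*

(ii) *Suppose that the entries of $U$ and $V$ are $O(N^{-1/2})$, and fix $c>0$. With probability tending to one, the following holds uniformly over diagonal $\Sigma$ and over $H$ with $\|H\|\le N^{0.43}$. Every unit singular vector of $W+U\Sigma V^T+H$ with singular value at least $(1+c)(\sqrt n+\sqrt m)$ has squared norm $o(1)$ on every set of $g$ coordinates.*

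*Proof.* Put
$$
\mathcal W=\begin{pmatrix}0&W\\W^T&0\end{pmatrix},\qquad
\mathcal U=\begin{pmatrix}U&0\\0&V\end{pmatrix},\qquad
\mathcal S=\begin{pmatrix}0&\Sigma\\\Sigma&0\end{pmatrix}.
$$
The event $\Omega=\{\|W\|\le(1+c/2)(\sqrt n+\sqrt m)\}$ has probability tending to one [Geman (1980)]. Both $\Omega$ and the law of $W$ are invariant under permutations and sign changes of rows and columns.

(i) Let $z=(1+c)(\sqrt n+\sqrt m)$ and $\mathcal G=(z-\mathcal W)^{-1}$. On $\Omega$, the matrix $\mathcal G$ is positive definite and has norm $O(N^{-1/2})$. Let $s_1$ and $s_2$ be the averages of its diagonal entries in the two blocks. By the law of Marchenko and Pastur (1967), $\sqrt Ns_1$ and $\sqrt Ns_2$ converge in probability to positive constants. Moreover, $\sqrt{nm}\,s_1s_2$ converges to the smaller root $\rho(c)$ of
$$
\rho+\rho^{-1}=\lim\frac{z^2-n-m}{\sqrt{nm}}.
$$
Since $\rho(c)\to1$ as $c\downarrow0$, we may choose $c$ with $\vartheta^2\rho(c)>1$.

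We next show that
$$
\Gamma:=\mathcal U^T\mathcal G\,\mathcal U=\operatorname{diag}(s_1\mathrm{Id},s_2\mathrm{Id})+o_p(N^{-1/2}). \tag{B.3}
$$
By sign invariance, the variables $1_\Omega\mathcal G_{ab}$, $a<b$, are orthogonal in $L^2$. Exchangeability and $1_\Omega\|\mathcal G\|_F^2\le C$ bound their second moments by $C/N^2$. The off-diagonal entries of $\mathcal G$ thus contribute $O_p(1/N)$ to $\Gamma$.

For a diagonal entry, the Schur complement formula gives $\mathcal G_{11}=(z-x^T\mathcal G'x)^{-1}$. Here $x$ is the first row of $W$, and $\mathcal G'$ is the second diagonal block of the resolvent with that row removed. It is independent of $x$, so $x^T\mathcal G'x=\operatorname{tr}\mathcal G'+O_p(1)$. By the Marchenko–Pastur law, $\sqrt N\mathcal G_{11}$ converges in probability to a constant. Exchangeability and boundedness on $\Omega$ show that this constant is the limit of $\sqrt Ns_1$, and that $\mathrm E\,1_\Omega|\mathcal G_{aa}-s_1|=o(N^{-1/2})$ for all $a\le n$. The second block is treated in the same way. This proves (B.3).

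By Sylvester's law of inertia, the number of eigenvalues of $\mathcal W+\mathcal U\mathcal S\mathcal U^T$ above $z$ equals the number of eigenvalues of $\Gamma^{1/2}\mathcal S\Gamma^{1/2}$ above one. A congruence by a matrix whose singular values are $1+o(1)$ multiplies each ordered eigenvalue by $1+o(1)$ (Ostrowski's theorem). By (B.3), the latter eigenvalues are therefore $\pm\{1+o_p(1)\}\sqrt{s_1s_2}\,|\Sigma_{jj}|$, uniformly in $\Sigma$. With probability tending to one, at least $r+1$ of them exceed one.

(ii) The matrix $\mathcal W$ has the same law as its conjugate by a diagonal matrix of random signs. Hoeffding's inequality and a union bound show that, with probability tending to one,
$$
\|\mathcal W^j\mathcal U\|_\infty\le C\|W\|^j\sqrt{\ell/N}\qquad\text{for all }0\le j\le N. \tag{B.4}
$$
Let $\mathcal H$ be formed from $H$ as $\mathcal W$ is from $W$. A pair of singular vectors gives a unit eigenvector $x$ of $\mathcal W+\mathcal U\mathcal S\mathcal U^T+\mathcal H$, with eigenvalue $\lambda\ge(1+c)(\sqrt n+\sqrt m)$. Write $\mathcal S\mathcal U^Tx=\lambda y$. On $\Omega$, the eigenvalue equation gives $\|y\|\le3$ and
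$$
x=\sum_{j\ge0}(\mathcal W/\lambda)^j\,\mathcal Uy+(\lambda-\mathcal W)^{-1}\mathcal Hx.
$$
The ratio $\|W\|/\lambda$ is bounded away from one. By (B.4), $x$ is within Euclidean distance $o(1)$ of a vector with entries $O(\sqrt{\ell/N})$. The assertion follows because $g\ell/N\to0$. ∎

**Lemma B.5.** *Let $\eta\le1/3$ be defined from $Z$ as in (F3). If $(I,J)$ omits at most $g$, then $\sigma_{r+1}(Z_{IJ})\ge(1-3\eta)\sigma_{r+1}(Z)$.*

*Proof.* Write $Z=U\Sigma V^T+Z'$, where the first term contains the first $r+1$ singular triples, and put $\sigma=\sigma_{r+1}(Z)$. Let $P$ and $Q$ be the coordinate projections onto $I$ and $J$. The eigenvalues of $G_1=U^TPU$ and $G_2=V^TQV$ are at least $1-\eta$.

The matrices $PUG_1^{-1/2}$ and $QVG_2^{-1/2}$ have orthonormal columns, supported on $I$ and $J$ respectively. Since $U^TZ'=0$ and $Z'V=0$, the compression of $Z$ to these columns is
$$
G_1^{1/2}\Sigma G_2^{1/2}+G_1^{-1/2}U^T(\mathrm{Id}-P)Z'(\mathrm{Id}-Q)VG_2^{-1/2}.
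$$
The smallest singular value of the first term is at least $(1-\eta)\sigma$. The norm of the second is at most $\eta\sigma/(1-\eta)\le2\eta\sigma$. ∎

**Lemma B.6.** *Assume (M1) and (M3)–(M5), with $h$ fixed. If the rows and columns set aside include the corrupted ones, then $\|L_0-M_{A_0B_0}\|_\infty\le N^{-0.29}$ with probability tending to one.*

*Proof.* We begin with a deterministic bound for a skeleton of a matrix $X=M+D$. Suppose that there are vectors $x,y$ of norm at most $\kappa$ with
$$
M_{iS'}=x^TM_{SS'},\qquad M_{Sj}=M_{SS'}y,\qquad M_{ij}=x^TM_{SS'}y. \tag{B.5}
$$
Let $H=X_{SS'}$, and let $H_\tau$ be its truncated SVD. Let $P$ and $Q$ project onto the column and row spaces of $H_\tau$. Suppose further that
$$
\|D_{SS'}\|\le\tau/2,\qquad \|PD_{Sj}\|\le\kappa\tau,\qquad \|D_{iS'}Q\|\le\kappa\tau. \tag{B.6}
$$
Then $\sigma_{\mu+1}(H)\le\tau/2$, so $\|H_\tau-M_{SS'}\|\le3\tau/2$. Write $X_{iS'}=x^TH+e$ and $X_{Sj}=Hy+e'$. Both $\|eQ\|$ and $\|Pe'\|$ are at most $3\kappa\tau/2$. The $(i,j)$ entry of the skeleton is
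$$
x^TH_\tau y+x^TPe'+eQy+eH_\tau^+e',
$$
and it differs from $M_{ij}$ by at most $7\kappa^2\tau$.

At each stage, the available part of $M$ satisfies (M5) with constant $2\mu$. Use $U$ and $n$ for its left singular vectors and its number of rows. For a uniform sample $S$ of $q$ rows, with or without replacement,
$$
\mathrm E\|(n/q)U_S^TU_S-\mathrm{Id}\|_F^2\le4\mu^2/q.
$$
The same bound holds for columns. Outside an event of probability at most $32\mu^2/q$, both normalized Gram matrices have eigenvalues at least $1/2$. In that case (B.5) holds for all $(i,j)$, with $\kappa=2\sqrt{\mu/q}$.

*Step (F1).* With probability tending to one, the sampled indices are distinct, and at least 90% of the pairs satisfy (B.5) with $\kappa=1$. Condition on such a draw, and fix a cell outside the sampled rows and columns. For a given pair, (B.6) holds if the $q^2+2q$ errors involved are at most $\ell/(2q)$ in absolute value. These events are independent across pairs, and their probability tends to one. The chance that more than 10% of them fail is at most $\exp(-\ell^2/C)$. A union bound over cells shows that $d=M-M^0$ satisfies $\|d\|_\infty\le7\ell$ on the remaining block, with probability tending to one.

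*Step (F2).* Condition on the indices and data used in (F1). The errors in the remaining block are still independent. The function
$$
\chi(t)=\mathrm E\,b\tanh\{(\varepsilon+t)/b\}
$$
is odd, and it satisfies $\chi'(0)\to1$ and $|\chi'''|\le2/b^2$. Hence, uniformly over the cells,
$$
\chi(d_{ij})=\chi'(0)d_{ij}+O(\ell^3/b^2),\qquad \tilde\gamma=\chi'(0)+O_p(\ell^2/b^2).
$$
It follows that $D=X-M=\tilde\gamma^{-1}D_1+D_2$, where $D_1$ has independent centered entries bounded by $2b$, and $\|D_2\|_\infty=O_p(\ell^3N^{-0.3})$. Therefore
$$
\|D_{SS'}\|=O_p(b\sqrt k+k\ell^3N^{-0.3})=o_p(\tau).
$$
The projections $P$ and $Q$ have rank at most $\mu$ and depend only on the block $S\times S'$. By Hoeffding's inequality, uniformly in $i\in A_0$ and $j\in B_0$,
$$
\|PD_{Sj}\|+\|D_{iS'}Q\|=O_p(b\ell+\sqrt k\,\ell^3N^{-0.3})=o_p(\tau/\sqrt k).
$$
Thus (B.5) and (B.6) hold with $\kappa=2\sqrt{\mu/k}$, with probability tending to one. The error is then at most $28\mu N^{-0.295}\le N^{-0.29}$. ∎

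**Proof of Theorem 3.1.** Under $H_0$, the choice $L=M$, $(A,B)=(A^*,B^*)$ gives $p_r\ge p(E_{A^*B^*})$. Given its absolute values, $E_{A^*B^*}$ is uniform on its orbit under sign changes. The quantity $p(E_{A^*B^*})$ is the upper tail probability of $T$ on that orbit. It is therefore at most $\alpha$ with probability at most $\alpha$. ∎

**Proof of Theorem 3.2.** Because $F$ is symmetric, replacing a function in (3.1) by its odd part preserves the numerator and does not increase the denominator. By (S2), there is a fixed score $\psi$, belonging to $\Psi$ for large $N$, such that
$$
\theta|\gamma|>\nu>0,\qquad\text{where }\gamma=\mathrm E\psi'(\varepsilon),\quad \nu^2=\mathrm E\psi^2(\varepsilon). \tag{B.7}
$$
Positivity of $\nu$ can be arranged by a small perturbation, since $F$ is nondegenerate.

We apply Lemma B.3 with $(A_0,B_0)=(A^*,B^*)$, $L_0=M_{A^*B^*}$ and $\gamma_0=\mathrm E\operatorname{sech}^2(\varepsilon)>0$. Then $R=E_{A^*B^*}$, and the three norms in (4.1) are $O_p(\sqrt N)$. Hoeffding's inequality gives
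$$
w(\psi(E))=\nu(\sqrt n+\sqrt m)+o_p(\sqrt N), \tag{B.8}
$$
and $w(\psi(R))\le w(\psi(E))$. It remains to verify (B.1).

For $(I,J)$ omitting at most $2g$, put $\zeta_{IJ}=\sigma_{r+1}\{(\psi(E)+\gamma M)_{IJ}\}$. Apply Lemma B.4(i) with $W=\psi(E_{IJ})/\nu$. It gives a $c>0$ such that
$$
P\{\zeta_{IJ}>(1+c)\nu(\sqrt n+\sqrt m)\}\to1. \tag{B.9}
$$
This holds along every nonrandom sequence of pairs, and hence uniformly over pairs.

The variable $\zeta_{IJ}$ is the sum of the first $r+1$ singular values minus the sum of the first $r$. Each sum is convex and $\sqrt{r+1}$-Lipschitz in the entries of $\psi(E)$. By Talagrand (1996), a convex 1-Lipschitz function of independent variables in $[-1,1]$ deviates from its median by more than $t$ with probability at most $4e^{-t^2/16}$. Thus $\zeta_{IJ}$ has sub-Gaussian tails, with constants depending only on $r$, about a nonrandom center. By (B.9), this center is at least $(1+c)\nu(\sqrt n+\sqrt m)-C$. Consequently,
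$$
P\{\zeta_{IJ}\le(1+c/2)\nu(\sqrt n+\sqrt m)\}\le8e^{-N/C}.
$$
There are only $e^{o(N)}$ pairs. A union bound and (B.8) give (B.1) with probability tending to one, and Lemma B.3 completes the proof. ∎

**Proof of Theorem 3.3.** We use the second moment method, as in Perry et al. (2018), with a reference distribution that matches the marginal law of each entry.

Let $\delta=\theta(nm)^{-1/4}$, $f_\pm=f(\cdot\mp\delta)$ and $f_\delta=(f_++f_-)/2$. Let $P_0$ be the null distribution with signal $M_0$ and the symmetric error density $f_\delta$. Given $u$ and $v$, the likelihood ratio relative to $P_0$ is
$$
\prod_{i,j}\bigl\{1+u_iv_j\,\phi((Y-M_0)_{ij})\bigr\},\qquad \phi=\frac{f_+-f_-}{f_++f_-}.
$$
We have $\int\phi f_\delta=0$ and $|\phi|\le1$. By the Cauchy–Schwarz inequality,
$$
\omega:=\int\phi^2f_\delta\le\int\bigl(\sqrt{f_+}-\sqrt{f_-}\bigr)^2\le4\delta^2\int\{(\sqrt f)'\}^2=\delta^2\mathcal I(F).
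$$
Let $\Lambda$ be the likelihood ratio averaged over $(u,v)$, and let $(u',v')$ be an independent copy of $(u,v)$. The inequalities $1+x\le e^x$ and $\cosh x\le e^{x^2/2}$ give
$$
\mathrm E_0\Lambda^2\le\mathrm E\exp\{\omega\langle u,u'\rangle\langle v,v'\rangle\}\le\mathrm E\exp\{n\omega^2\langle v,v'\rangle^2/2\}\le(1-nm\omega^2)^{-1/2}.
$$
The last step uses $e^{x^2/2}=\mathrm E\,e^{xG}$ for a standard normal $G$. Since $nm\omega^2\le\theta^4\mathcal I(F)^2$, and the average power is at most $(\alpha\,\mathrm E_0\Lambda^2)^{1/2}$, the theorem follows. ∎

**Proof of Theorem 4.1.** (i) By construction, $\operatorname{rank}(L_0)\le\mu$, and $(A_0,B_0)$ omits at most $h+k+q\lceil\ell^2\rceil\le g/2$. Inequality (4.2) forces $\eta<1/3$, so it implies (B.1) by Lemma B.5. The assertion follows from Lemma B.3 and Theorem 3.1.

(ii) Consider a choice of rows and columns to set aside that includes the corrupted ones. Condition on the sampled indices, and restrict all matrices to $A_0\times B_0$. Choose $\psi$ as in (B.7). Write $\bar\gamma=\mathrm E\psi'(\varepsilon)$ for the population value, and keep $\gamma$ for the average in (F3).

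Put $\Delta=M-L_0$, so that $R=E+\Delta$. Its rank is at most $2\mu$. By Lemma B.6, $\|\Delta\|_\infty\le N^{-0.29}$ with probability tending to one. Therefore
$$
\gamma=\bar\gamma+O_p(N^{-0.29}),\qquad \gamma_0=\mathrm E\operatorname{sech}^2(\varepsilon)+O_p(N^{-0.29}),
$$
and the three norms in (4.1) are $O_p(N^{0.71})$. Thus (4.1) holds with probability tending to one. Also, (B.8) holds with $R$ in place of $E$.

Taylor's formula and Lemma B.2(i) give
$$
Z=\psi(E)+\gamma M+H,\qquad \|H\|\le2\mu\|\psi'(E)-\gamma\mathbf 1\|\,\|\Delta\|_\infty+CN\|\Delta\|_\infty^2=O_p(N^{0.42}).
$$
Lemma B.4 is uniform in $\Sigma$, so it applies to $Z/\nu$ even though $\gamma$ is random. Part (i) of that lemma and Weyl's inequality give a $c>0$ such that
$$
\sigma_{r+1}(Z)\ge(1+c)\nu(\sqrt n+\sqrt m)
$$
with probability tending to one. Part (ii) then gives $\eta=o_p(1)$. Since $t_N=o(\sqrt N)$, inequality (4.2) holds with probability tending to one. ∎
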